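# Witness square graphs are permutation graphs: a proof by reversing alternate blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronov, Dulieu and Hurtado proved that the witness square graphs are exactly the permutation graphs, and that one witness always suffices. We give a short proof from the definitions. The main step is to sort the vertices by each coordinate, cut both lists at the witnesses, and reverse the odd pieces of one list and the even pieces of the other. Vertices that are also witnesses, which occupy most of the original proof, need no separate analysis in this step. The construction also yields the optimal algorithm for computing a square graph. An independent last section gives a short derivation of an improved time bound for computing witness Delaunay graphs.

## 1. Introduction

Let $P$ (the *vertices*) and $W$ (the *witnesses*) be finite sets in the plane. They may intersect. In Sections 1–3 we assume, as in [1], that no two distinct points of $P\cup W$ share an $x$- or a $y$-coordinate. All squares are axis-parallel.

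The *square graph* $\mathrm{SG}^+(P,W)$ has vertex set $P$. Two vertices are adjacent if some square has both on its boundary and a witness in its interior.

A *list* of a finite set is a linear ordering of it. For two lists $X,Y$ of the same set, $\mathrm{Inv}(X,Y)$ is the graph whose edges are the pairs that $X$ and $Y$ order differently. The graphs of this form are the *permutation graphs*.

The main structural result of Aronov, Dulieu and Hurtado is the following.

**Theorem 1** ([1, Theorem 5]). *A graph is isomorphic to a square graph if and only if it is a permutation graph. Moreover, every square graph can be realized with at most one witness.*

### The previous proof

The only proof I know is the original one. It cuts the plane into a grid of boxes along the horizontal and vertical lines through the witnesses. It analyses each box according to which surrounding quadrants contain witnesses, which settles the case $P\cap W=\varnothing$. For the general case it then:

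1. surrounds each vertex that is a witness by a "superbox";
2. shows that these vertices induce monotone paths in the complement graph;
3. makes a second quadrant analysis, for the superboxes;
4. decomposes the complement into chains of permutation graphs linked by such vertices;
5. realizes these chains as permutation graphs, by means of a figure.

The same paper gives a separate sweep algorithm that computes a square graph with $k$ edges in optimal $O(k+n\log n)$ time [1, Theorem 4]. Here and below, $n=\max(|P|,|W|)$. It also computes witness Delaunay graphs in $O(k\log n+n\log^2 n)$ time [1, Theorem 1], the best previous bound I know.

### What is new

Section 2 proves Theorem 1 in full, including the case $P\cap W\neq\varnothing$, and uses no outside result. One explicit construction, Lemma 3, replaces the grid analysis and all five steps above. Section 3 deduces the $O(k+n\log n)$ algorithm from it by insertion sort. Section 4, which is not needed for Theorem 1, improves the witness Delaunay bound to $O((k+n)\log n)$.

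The adjacency criterion in Lemma 2, the idea of cutting at the witnesses, and the one-witness realization are from [1]. We prove everything we use. The alternating reversal extends the familiar representation of a path as a permutation graph.

## 2. Proof of Theorem 1

For points $a,b$, write $a\le b$ if $x(a)\le x(b)$ and $y(a)\le y(b)$. Write $a<b$ if both inequalities are strict.

**Lemma 2.** *Vertices $p<q$ are non-adjacent if and only if every witness $w$ satisfies $w\le p$ or $q\le w$.*

*Proof.* Every large enough square with lower right corner $(x(q),y(p))$, or with upper left corner $(x(p),y(q))$, has $p$ and $q$ on its boundary. The interiors of these squares cover
$$\{x<x(q),\ y>y(p)\}\ \cup\ \{x>x(p),\ y<y(q)\},$$
which is the complement of $\{w: w\le p \text{ or } q\le w\}$. So any witness violating the condition makes $p$ and $q$ adjacent.

Conversely, suppose a square has $p,q$ on its boundary and $w$ in its interior. If $q\le w$, then $p<q\le w$ puts $q$ in the interior, a contradiction. The case $w\le p$ is symmetric. ∎

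Call a vertex $p$ *rising* if every witness $w$ satisfies $w\le p$ or $p\le w$. Since distinct points share no coordinate,

$$\text{either coordinate alone decides how a rising vertex compares with a witness.}\tag{$*$}$$

Let $R$ be the set of rising vertices. By Lemma 2, both ends of every non-adjacent pair of positive slope lie in $R$. Let $H^+$ be the graph on $R$ whose edges are these pairs.

**Lemma 3.** *$H^+$ is a permutation graph.*

*Proof.* Number the witnesses $w_1,\dots,w_m$ from left to right, and put $w_0=(-\infty,-\infty)$ and $w_{m+1}=(\infty,\infty)$. Define the *blocks*
$$B_i=\{p\in R:\ w_i\le p\le w_{i+1}\},\qquad 0\le i\le m.$$
Consecutive blocks share at most one point, and any other two blocks are disjoint.

Let $X$ and $Y$ list $R$ by increasing $x$ and by increasing $y$. By $(*)$, each block is an interval of both lists.

> Obtain $X'$ from $X$ by reversing each odd-numbered block, and $Y'$ from $Y$ by reversing each even-numbered block.

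We claim that $H^+=\mathrm{Inv}(X',Y')$. Take $p,q\in R$ with $x(p)<x(q)$.

*Suppose $p$ and $q$ share a block.* By $(*)$, each witness is $\le$ both or $\ge$ both. By Lemma 2, $pq$ is therefore an edge of $H^+$ exactly when $p<q$, that is, when $X$ and $Y$ agree on the pair. The shared block is unique, so the pair is reversed in exactly one list. Hence $X,Y$ agree on it exactly when $X',Y'$ disagree.

*Suppose they share no block.* Then some witness has $x(p)<x(w)<x(q)$, so $p<w<q$ by $(*)$. By Lemma 2, $pq$ is not an edge of $H^+$. The lists $X,Y$ agree on the pair and no reversal changes its order, so $X',Y'$ agree on it too. ∎

*Proof of Theorem 1.* Permutation graphs are closed under disjoint union (concatenate the lists) and under complementation (reverse one list).

Let $G=\mathrm{SG}^+(P,W)$. Call a vertex *falling* if it becomes rising when the plane is reflected in the $y$-axis. By symmetry, the non-adjacent pairs of negative slope form a permutation graph $H^-$ on the falling vertices.

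If $p$ is both rising and falling, then $W\subseteq\{p\}$, so $p$ is isolated in $G$. We may delete such vertices from $P$, keeping $W$, because adding isolated vertices preserves permutation graphs. Now the complement of $G$ is the disjoint union of $H^+$, $H^-$ and isolated vertices. Hence $G$ is a permutation graph.

Conversely, given $\mathrm{Inv}(X,Y)$, place each element at $(i,j)$, where $i,j\ge1$ are its positions in $X$ and $Y$. Take the origin as the only witness. Pairs of positive slope are non-adjacent by Lemma 2. Pairs of negative slope are adjacent, since no vertex is falling. So this square graph is $\mathrm{Inv}(X,Y)$. The two directions together show that one witness always suffices. ∎

**Example.** Let $P=W=\{(i,i):1\le i\le6\}$, and write $i$ for $(i,i)$. The blocks with two elements are $12,23,34,45,56$. Lemma 3 gives
$$X'=2\,1\,4\,3\,6\,5,\qquad Y'=1\,3\,2\,5\,4\,6.$$
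These lists disagree on exactly those five pairs, so the complement of the square graph is a path.

## 3. Computing a square graph

**Corollary 4.** *Once $P\cup W$ is sorted by each coordinate, lists $X,Y$ with $\mathrm{SG}^+(P,W)=\mathrm{Inv}(X,Y)$ can be found in $O(n)$ time. The $k$ edges can then be reported in $O(n+k)$ time. The total time is $O(k+n\log n)$.*

*Proof.* A vertex is rising exactly when it is higher than all witnesses to its left and lower than all witnesses to its right. Two scans in $x$-order, keeping a running maximum and a running minimum, find the rising vertices and their blocks. The falling vertices are handled in the same way. The reversals and concatenations of Section 2 take linear time.

Finally, rearrange $X$ into $Y$ by insertion sort. It exchanges each pair on which the lists disagree exactly once, and exchanges no other pair. Report these pairs. ∎

## 4. Computing a witness Delaunay graph

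In this section we assume instead, as in [1], that no three points of $P\cup W$ are collinear and no four are concyclic. Call a closed disk *free* if its interior contains no witness. In the *witness Delaunay graph* $\mathrm{DG}^-(P,W)$, two points of $P$ are adjacent if some free disk has both on its boundary.

The algorithm of [1] sweeps an implicitly represented arrangement of pseudodisks. We replace the sweep by a standard doubling strategy.

**Theorem 5.** *$\mathrm{DG}^-(P,W)$ can be computed deterministically in $O((k+n)\log n)$ time, where $k$ is its number of edges.*

Unlike Section 2, this argument uses two published general-purpose tools. The first is also used in [1], and the second is additional.

**(A)** [3, 5] The intersection of $n$ halfspaces in $\mathbb R^3$ can be constructed and preprocessed in $O(n\log n)$ time so that one can decide in $O(\log n)$ time whether a given line meets it.

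**(B)** (Shallow cuttings, [2].) Given $m$ non-vertical planes in general position in $\mathbb R^3$ and $1\le j\le m$, one can compute in $O(m\log m)$ deterministic time:

- $O(m/j)$ vertical prisms, unbounded below, that cover every point with at most $j$ planes below it;
- for each prism, the list of planes meeting its interior, which has size $O(j)$.

*Proof of Theorem 5.* Any two vertices $a,b$ in a free disk are adjacent, as observed in [1]. Indeed, shrink the disk by a homothety about $a$ until $b$ is on its boundary, and then about $b$ until $a$ is too.

We use the standard lifting [4], which assigns to a point $a$ the plane $z=h_a(c)$, where $h_a(c)=|a|^2-2a\cdot c$ for $c\in\mathbb R^2$. Then $|a-c|<r$ exactly when this plane passes strictly below the point $(c,r^2-|c|^2)$. This has two consequences.

First, $p$ and $q$ are adjacent exactly when the line $z=h_p(c)=h_q(c)$ meets the polyhedron $\{z\le h_w(c)\text{ for all }w\in W\}$. By (A), we can test adjacency in $O(\log n)$ time.

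Second, let $Q\subseteq P$ and $j\ge1$. The lists in (B) give subsets of $Q$, called *groups*, with $O(j|Q|)$ pairs inside groups in total. If $j>|Q|$, use $Q$ as the only group. For every closed disk $D$ with $|D\cap Q|\le j$, the set $D\cap Q$ lies in one group. To see this, enlarge $D$ slightly without gaining points of $Q$, and take a prism containing the corresponding point $(c,r^2-|c|^2)$.

*The algorithm.* Start with $Q=P$. For $j=4,8,16,\dots$, until $Q$ is empty:

1. Compute the groups for $Q$ and $j$. Test every pair within each group and record the edges found, removing duplicates with balanced search trees.
2. Delete from $Q$ every vertex for which this round found fewer than $j-2$ distinct neighbours.

*Correctness.* Suppose a round misses an edge $pq$ with $p,q\in Q$. A free disk with $p,q$ on its boundary then contains more than $j$ points of $Q$. Shrink it about $p$. At most two points leave at once, since no four are concyclic, so at some moment it contains $j-1$ or $j$ points of $Q$. These include $p$, are pairwise adjacent, and lie in one group. Thus at least $j-2$ neighbours of $p$ are found, and $p$ is not deleted. The same holds for $q$. Hence every edge is found before either of its ends is deleted.

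*Running time.* A vertex of degree $d$ takes part in a round $j>4$ only if $d\ge j/2-2$. All its rounds therefore have $j\le2d+4$, so the algorithm terminates. These values of $j$ sum to at most $4d+8$. Summing over the vertices gives
$$\sum_{\text{rounds}}j\,|Q|\le 8k+8|P|.$$
Each round costs $O(j|Q|\log n)$, and the bound follows. ∎
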